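# A Short Proof of the Parametric Representation for Successive Refinement of Abstract Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** For sources on arbitrary alphabets, Kostina and Tuncel expressed the boundary of the rate-distortion region of successive refinement as a maximum over dual variables, and characterized the optimal test channels. We give a shorter, self-contained proof, which uses neither the single-stage theorem nor the Donsker–Varadhan lemma. We define the first dual variable through the conditional cost of a source letter under an optimal test channel, so that the primal and dual values agree by definition. Its feasibility comes from a random switch to a new reproduction letter. The form of the optimal channels is then the equality case of $\log t\le t-1$. We also show that the known formula for the second dual variable can fail at reproduction letters of probability zero, determine where it holds, and construct the variable at all other letters.

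## I. Introduction

The rate-distortion function of a source $X\in\mathcal X$ under a distortion measure $\mathsf d\colon\mathcal X\times\mathcal Y\to[0,\infty)$ is

$$R(d)\triangleq\inf_{P_{Y|X}\colon\ \mathbb E[\mathsf d(X,Y)]\le d} I(X;Y). \tag{1}$$

It has the following dual description, valid on arbitrary alphabets.

**Theorem 1** (Csiszár [1]). *Suppose that $R(d)$ is finite and attained by $P_{Y^\star|X}$, and that $R$ has a supporting line of slope $-\lambda^\star\le 0$ at $d$. Then*

$$R(d)=\max\{-\mathbb E[\log\alpha(X)]-\lambda d\}, \tag{2}$$

*over all $\alpha(x)\ge0$ and $\lambda\ge0$ such that $\mathbb E[e^{-\lambda\mathsf d(X,y)}/\alpha(X)]\le1$ for every $y$. The maximum is attained by $\lambda^\star$ and $\alpha^\star(x)=\mathbb E[e^{-\lambda^\star\mathsf d(x,Y^\star)}]$.*

The finite alphabet case goes back to Shannon [2], and the books [3], [4] treat discrete and continuous sources. An approach to (1) through weak optimal transport appears in [5].

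In successive refinement [6]–[8], a coarse description of the source is followed by a finer one. Tuncel and Rose [9] found the optimality conditions for finite alphabets. Kostina and Tuncel [10, Th. 2] obtained the counterpart of Theorem 1 for abstract alphabets, and theirs is the only proof in that generality known to us. It begins by proving Theorem 1. It then finds the form of the optimal channel by minimizing an auxiliary functional of four distributions, one stage at a time, with the Donsker–Varadhan lemma. The dual constraints and their sufficiency take two more perturbation arguments and three applications of Theorem 1.

In this paper, we reverse the order of the argument and treat both stages together. We define the first dual variable before knowing anything about the form of the optimal channel, and we prove that it is feasible. One pointwise identity then gives the lower bound, the sufficient conditions and the necessary conditions. The explicit formulas for the dual variables come last, and only express that conditional densities integrate to one. Theorem 1 is not used; it is the special case of a trivial first stage.

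Several ingredients have earlier sources. Lemma 1 is a two-term version of the classical argument in [3], [4]. Perturbing by one reproduction letter is the idea of [1], also used in [10]. The inequality in Lemma 2, and the idea of optimizing it over the second stage, appear in [9], [10]. That the cost of an optimal channel depends on the source letter alone is a known property of tilted information; see [11] and, for finite alphabet successive refinement, [12, Lemma 3]. Here that property suggests the definition from which the proof starts. For a fixed first-stage letter, Lemma 3 is a change of density of the kind found in Maurey's factorization theorem [13] and in the existence of the Rényi center [14]. Its proof shows that near-optimizers form a Cauchy sequence, as in [15].

Section II states the result, and Section III proves it. Section IV, which the proof does not need, examines reproduction letters of probability zero.

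Logarithms are natural. Alphabets are measurable spaces with measurable singletons, and all functions are jointly measurable. From information theory we use only the convexity of mutual information in the channel and the bounds

$$I(X;Y)\le I(X;T,Y)\le D(P_{XTY}\,\|\,P_X\times Q), \tag{3}$$

which hold for every distribution $Q$ on the alphabet of $(T,Y)$.

## II. Characterization of rate-distortion function

Fix $P_X$ and distortion measures $\mathsf d_i\colon\mathcal X\times\mathcal Y_i\to[0,\infty)$, $i=1,2$, and write $Y=(Y_1,Y_2)$. A *test channel* is a pair of transition probability kernels $P=(P_{Y_1|X},P_{Y_2|XY_1})$. A mixture of two test channels, with weights that may depend on $x$, is again a test channel: weight the second kernels by the posterior probabilities of the components given $(X,Y_1)$.

A test channel is *admissible* if

$$\mathbb E[\mathsf d_1(X,Y_1)]\le d_1,\qquad \mathbb E[\mathsf d_2(X,Y_2)]\le d_2,\qquad I(X;Y_1)\le R_1. \tag{4}$$

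The second stage rate-distortion function $R_2(d_1,d_2,R_1)$ is the infimum of $I(X;Y)$ over admissible channels. It is nonincreasing, and mixing channels shows that it is convex. We fix $(d_1,d_2,R_1)$ and make two assumptions.

(a) $R_2(d_1,d_2,R_1)$ is finite and is attained. Channels attaining it are called *optimal*.

(b) There is $(\lambda_1^\star,\lambda_2^\star,\nu^\star)\ge0$ such that, for all $(d_1',d_2',R_1')\ge0$,

$$R_2(d_1',d_2',R_1')\ge R_2(d_1,d_2,R_1)-\lambda_1^\star(d_1'-d_1)-\lambda_2^\star(d_2'-d_2)-\nu^\star(R_1'-R_1). \tag{5}$$

An admissible channel is *tight* if it meets with equality each constraint in (4) whose multiplier in (5) is positive.

Given numbers $\lambda_1,\lambda_2,\nu\ge0$ and functions $\beta_1(x),\beta_2(x|y_1)\ge0$, put $\theta\triangleq1/(1+\nu)$ and

$$u(x,y_1)\triangleq\frac{e^{-\theta\lambda_1\mathsf d_1(x,y_1)}\,\beta_2(x|y_1)^{\theta}}{\beta_1(x)},\qquad v(x,y_1,y_2)\triangleq\frac{e^{-\theta\lambda_1\mathsf d_1(x,y_1)-\lambda_2\mathsf d_2(x,y_2)}}{\beta_1(x)\,\beta_2(x|y_1)^{1-\theta}}, \tag{6}$$

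$$\Sigma_1(y_1)\triangleq\mathbb E[u(X,y_1)],\qquad \Sigma_2(y_1,y_2)\triangleq\mathbb E[v(X,y_1,y_2)]. \tag{7}$$

**Theorem 2** (Parametric representation, after [10, Th. 2]). *Assume (a) and (b).*

*(i) We have*

$$R_2(d_1,d_2,R_1)=\max\Big\{(1+\nu)\,\mathbb E\Big[\log\frac1{\beta_1(X)}\Big]-\lambda_1d_1-\lambda_2d_2-\nu R_1\Big\}, \tag{8}$$

*over all $(\beta_1,\beta_2,\lambda_1,\lambda_2,\nu)\ge0$ such that*

$$\Sigma_1(y_1)\le1,\qquad\Sigma_2(y_1,y_2)\le1\qquad\text{for all }(y_1,y_2). \tag{9}$$

*In the remaining parts, $(\lambda_1,\lambda_2,\nu)=(\lambda_1^\star,\lambda_2^\star,\nu^\star)$.*

*(ii) An admissible channel is optimal if and only if it is tight and, almost everywhere,*

$$\frac{dP_{X|Y_1=y_1}}{dP_X}(x)=u(x,y_1),\qquad \frac{dP_{X|Y_1=y_1,Y_2=y_2}}{dP_{X|Y_1=y_1}}(x)=\frac{e^{-\lambda_2\mathsf d_2(x,y_2)}}{\beta_2(x|y_1)}, \tag{10}$$

*for some $0\le\beta_1,\beta_2\le1$ satisfying*

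$$\Sigma_2(y_1,y_2)\le\Sigma_1(y_1)\le1\qquad\text{for all }(y_1,y_2). \tag{11}$$

*(iii) For every optimal channel $P^\star$, there is a pair $(\beta_1^\star,\beta_2^\star)$ as in (ii) that attains the maximum in (8) and satisfies*

$$\beta_1^\star(x)=\mathbb E\big[\beta_2^\star(x|Y_1^\star)^{\theta}\,e^{-\theta\lambda_1\mathsf d_1(x,Y_1^\star)}\big] \tag{12}$$

*and, for $P_{Y_1^\star}$-a.e. $y_1$,*

$$\beta_2^\star(x|y_1)=\mathbb E\big[e^{-\lambda_2\mathsf d_2(x,Y_2^\star)}\,\big|\,Y_1^\star=y_1\big]. \tag{13}$$

*For this pair, $\Sigma_1(y_1)=1$ for $P_{Y_1^\star}$-a.e. $y_1$. At every $y_1$ where (13) holds, $\Sigma_2(y_1,y_2)=\Sigma_1(y_1)$ for $P_{Y_2^\star|Y_1^\star=y_1}$-a.e. $y_2$.*

The wording differs from that of [10] in three places.

1. In [10], (a) is assumed, the point lies in a region $\Omega$ where $R_2$ strictly decreases, and the multipliers are $-\nabla R_2$. By convexity, these multipliers satisfy (b). We need neither $\Omega$ nor differentiability. Assumption (b) cannot be dropped, because by Lemma 1 any maximizer in (8) yields (5).

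2. Tightness is implicit in [10], where the constraints (4) are treated as equalities on $\Omega$. It is needed when $R_2$ has a linear piece.

3. In [10], formula (13) is asserted to give (11) at every $y_1$. This can be false for every version of the kernel $P_{Y_2^\star|Y_1^\star}$. Section IV gives an example and identifies the letters at which (13) can be used. The constraints (9) and (11) themselves are proved for all $(y_1,y_2)$.

## III. Proof of Theorem 2

Call a test channel *finite* if $I(X;Y)$ and both mean distortions are finite. Such a channel has densities

$$p_1\triangleq\frac{dP_{XY_1}}{d(P_X\times P_{Y_1})},\qquad p_2\triangleq\frac{dP_{XY}}{d(P_X\times P_Y)}.$$

Equalities between densities are understood almost everywhere with respect to these product measures. In this notation, (10) says that $p_1=u$ and $p_2=v$. The kernel $P_{Y_2|Y_1}$ exists, since it is the average of $P_{Y_2|XY_1}$ against $p_1\,dP_X$.

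Define the cost, the Lagrangian and the dual functional by

$$\ell\triangleq\log p_2+\nu\log p_1+\lambda_1\mathsf d_1+\lambda_2\mathsf d_2,$$

$$L(P)\triangleq\mathbb E[\ell]=I(X;Y)+\nu I(X;Y_1)+\lambda_1\mathbb E[\mathsf d_1]+\lambda_2\mathbb E[\mathsf d_2],$$

$$G(\beta_1)\triangleq(1+\nu)\,\mathbb E\Big[\log\frac1{\beta_1(X)}\Big].$$

### A. The lower bound

Since $\nu\theta=1-\theta$, the function $\beta_2$ cancels from the product $u^\nu v=e^{-\lambda_1\mathsf d_1-\lambda_2\mathsf d_2}/\beta_1^{1+\nu}$. Taking logarithms gives, almost surely,

$$(1+\nu)\log\frac1{\beta_1}=\ell+\nu\log\frac u{p_1}+\log\frac v{p_2}. \tag{14}$$

Zeros of $\beta_1,\beta_2$ cause no difficulty under (9). With $1/0=\infty$ and $0^0=1$, the bound $\Sigma_2\le1$ forces $\beta_1\beta_2^{1-\theta}>0$ $P_X$-a.e. for each $y_1$. When $\nu=0$, terms multiplied by $\nu$ are omitted.

**Lemma 1.** *If (9) holds and $P$ is finite, then $G(\beta_1)\le L(P)$. Equality implies that $p_2=v$ and, if $\nu>0$, that $p_1=u$.*

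*Proof.* By $\log t\le t-1$,

$$\mathbb E\Big[\log\frac v{p_2}\Big]\le\int_{\{p_2>0\}}v\;d(P_X\times P_Y)-1\le\mathbb E[\Sigma_2(Y)]-1\le0,$$

and equality throughout forces $v=p_2$. The same argument applies to $u$, $p_1$ and $\Sigma_1$. Now take expectations in (14). ∎

### B. The first dual variable

Let $P^\star$ minimize $L$ among finite channels, and let $p_1,p_2,\ell$ be its densities and cost. Using a finite version of the conditional expectation, define $\beta_1$ by

$$(1+\nu)\log\frac1{\beta_1(x)}\triangleq\mathbb E[\ell\,|\,X=x]. \tag{15}$$

Then $G(\beta_1)=L(P^\star)$, so only feasibility has to be shown.

Let $\mathcal C$ be the convex set of functions $g(x)=\sum_z q(z)e^{-\lambda_2\mathsf d_2(x,z)}$, where $q$ is a finitely supported distribution on $\mathcal Y_2$. These functions take values in $(0,1]$. For any function $g\ge0$, put

$$J_{y_1}(g)\triangleq\mathbb E[w(X,y_1)\,g(X)^\theta],\qquad\text{where}\quad w(x,y_1)\triangleq\frac{e^{-\theta\lambda_1\mathsf d_1(x,y_1)}}{\beta_1(x)}.$$

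**Lemma 2.** *For all $y_1\in\mathcal Y_1$ and $g\in\mathcal C$, we have $J_{y_1}(g)\le1$.*

*Proof.* Fix $y_1$ and $g$, with weights $q$. Let $B\subseteq\mathcal X$ be the set on which $1/\beta_1$, $\mathsf d_1(\cdot,y_1)$ and the finitely many $\mathsf d_2(\cdot,z)$ with $q(z)>0$ are all at most $N$. The function $r\triangleq 1_B\,w(\cdot,y_1)\,g^\theta$ is bounded.

For $\epsilon>0$, define a channel $\tilde P$ as follows. Given $X=x$, draw a bit $T$ with odds $\epsilon r(x):1$ in favor of $T=1$.

- If $T=0$, use $P^\star$.
- If $T=1$, output $(y_1,z)$ with probability $q(z)e^{-\lambda_2\mathsf d_2(x,z)}/g(x)$.

Let $Q$ be the distribution of $(T,Y)$ under which $T$ has odds $\epsilon:1$, and $Y$ has law $P_{Y^\star}$ if $T=0$ and $\delta_{y_1}\times q$ if $T=1$. Write $m\triangleq(1+\epsilon)/(1+\epsilon r)$. The table lists the densities $\tilde p_1$ of $(X,T,Y_1)$ and $\tilde p_2$ of $(X,T,Y)$ relative to their laws under $P_X\times Q$. It also lists $\tilde\ell\triangleq\log\tilde p_2+\nu\log\tilde p_1+\lambda_1\mathsf d_1+\lambda_2\mathsf d_2$.

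| | $\tilde p_1$ | $\tilde p_2$ | $\tilde\ell$ |
|---|---|---|---|
| $T=0$ | $m\,p_1$ | $m\,p_2$ | $(1+\nu)\log m+\ell$ |
| $T=1$ | $m\,r$ | $m\,r\,e^{-\lambda_2\mathsf d_2}/g$ | $(1+\nu)\log m+(1+\nu)\log\frac1{\beta_1}$ |

The last entry uses $r^{1+\nu}=e^{-\lambda_1\mathsf d_1}g/\beta_1^{1+\nu}$ on $B$. By (15), the two entries in the last column have the same conditional mean given $X$. The channel $\tilde P$ is finite by (3) and the choice of $B$. The minimality of $P^\star$, and (3) applied to $Y$ and to $Y_1$, now give

$$L(P^\star)\le L(\tilde P)\le\mathbb E[\tilde\ell]=L(P^\star)+(1+\nu)\,\mathbb E[\log m(X)].$$

That is, $\mathbb E[\log(1+\epsilon r(X))]\le\log(1+\epsilon)$. Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ yields $\mathbb E[r(X)]\le1$. Let $N\to\infty$ and use monotone convergence. ∎

### C. The second dual variable

With $h=\beta_2(\cdot|y_1)$, we have

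$$\Sigma_1(y_1)=J_{y_1}(h),\qquad\Sigma_2(y_1,y_2)=\mathbb E\big[w\,h^{\theta-1}e^{-\lambda_2\mathsf d_2(X,y_2)}\big].$$

Thus $\Sigma_2\le\Sigma_1$ is the first-order condition for $h$ to maximize $J_{y_1}$ over $\mathcal C$. On finite alphabets one simply takes a maximizer. In general we take a limit of near-maximizers.

**Lemma 3.** *There is a measurable $\beta_2\colon\mathcal X\times\mathcal Y_1\to(0,1]$ such that $(\beta_1,\beta_2)$ satisfies (11).*

*Proof.* Suppose first that $\theta<1$. The function $\mathsf d_2$ is measurable with respect to a $\sigma$-algebra generated by countably many rectangles, so $\mathcal C$ has a countable subset $\{g_k\}$ that is dense in it in $L^1(P_X)$. Every $g\in\mathcal C$ is an a.e. limit of members of this subset. By Fatou's lemma,

$$S(y_1)\triangleq\sup_{g\in\mathcal C}J_{y_1}(g)=\sup_kJ_{y_1}(g_k).$$

Hence $S$ is measurable, and $S\le1$ by Lemma 2. Let $h_n(\cdot|y_1)$ be the first $g_k$ with $J_{y_1}(g_k)\ge S(y_1)-4^{-n}$, and let $h\triangleq\limsup_nh_n$. These functions are jointly measurable.

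Now fix $y_1$ and drop it from the notation. The second derivative of $t^\theta$ is at most $-\theta(1-\theta)$ on $(0,1]$, so

$$\frac{\theta(1-\theta)}8\,\mathbb E[w\,(h_n-h_{n+1})^2]\le J\Big(\frac{h_n+h_{n+1}}2\Big)-\frac{J(h_n)+J(h_{n+1})}2\le4^{-n}.$$

The increments of $h_n$ thus have summable norms in $L^2(w\,dP_X)$. Therefore $h_n\to h$ $P_X$-a.e., and $J(h)\le S$ by Fatou's lemma.

For $g\in\mathcal C$ and $\epsilon=2^{-n}$, we have $(h_n+\epsilon g)/(1+\epsilon)\in\mathcal C$, so $J(h_n+\epsilon g)\le(1+\epsilon)^\theta S\le(1+\theta\epsilon)S$. By concavity of $t^\theta$,

$$\mathbb E[w\,(h_n+\epsilon g)^{\theta-1}g]\le\frac{J(h_n+\epsilon g)-J(h_n)}{\theta\epsilon}\le S+\frac\epsilon\theta. \tag{16}$$

Fatou's lemma gives $\mathbb E[w\,h^{\theta-1}g]\le S$. In particular, $h>0$ a.e. Finally, multiply the tangent inequality

$$g^\theta\le\theta\,h^{\theta-1}g+(1-\theta)\,h^\theta \tag{17}$$

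by $w$, take expectations, and take the supremum over $g$. This gives $S\le\theta S+(1-\theta)J(h)$, so $J(h)=S$. Let $\beta_2$ be $h$ with its zeros replaced by $1$. Then $\Sigma_2\le S=\Sigma_1\le1$.

If $\theta=1$, then $\Sigma_2$ does not involve $\beta_2$, and $\Sigma_2\le\min\{1,\mathbb E[w]\}$ by Lemma 2. Let $t(y_1)$ be the largest $t\in[1,\infty]$ with $\mathbb E[\min\{w,t\}]\le1$. It is measurable, because $t(y_1)\ge s$ exactly when $\mathbb E[\min\{w,s\}]\le1$. The choice $\beta_2=\min\{1,t/w\}$ gives $\Sigma_1=\min\{1,\mathbb E[w]\}$. ∎

### D. Completing the proof

Write $R_2=R_2(d_1,d_2,R_1)$ and $\Lambda=\lambda_1d_1+\lambda_2d_2+\nu R_1$, and let $P^\star$ be any optimal channel.

*Part (i).* For any multipliers and any $(\beta_1,\beta_2)$ satisfying (9), Lemma 1 and (4) give

$$G(\beta_1)\le L(P^\star)\le R_2+\Lambda. \tag{18}$$

From now on use the multipliers in (b). For a finite channel $P$, apply (5) at the point $(\mathbb E[\mathsf d_1],\mathbb E[\mathsf d_2],I(X;Y_1))$ to get $L(P)\ge R_2+\Lambda$. Hence $P^\star$ minimizes $L$, and $L(P^\star)=R_2+\Lambda$, which also shows that $P^\star$ is tight. The pair $(\beta_1,\beta_2)$ given by (15) and Lemma 3 satisfies (11) and achieves equality throughout (18). This proves (i).

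*Necessity in (ii), and part (iii).* For this pair, Lemma 1 gives $p_2=v$. Let $\bar\beta_2$ denote the right side of (13). Integrating $p_2=v$ against $P_{Y_2^\star|Y_1^\star}$ yields

$$p_1=u\,\bar\beta_2/\beta_2. \tag{19}$$

- If $\nu>0$, Lemma 1 also gives $p_1=u$, so $\bar\beta_2=\beta_2$ a.e.
- If $\nu=0$, then (19) reads $p_1=w\bar\beta_2$. Using $\bar\beta_2$ for $\beta_2$ therefore makes $u=p_1$ and $\Sigma_1=1$ a.e., and does not affect $v$ or $\Sigma_2$.

In both cases, replacing $\beta_2$ by $\bar\beta_2$ on a suitable set of $y_1$ of full $P_{Y_1^\star}$-measure gives a function $\beta_2^\star$ for which (11), $p_1=u$ and $p_2=v$ all hold.

Integrating $p_1=u$ against $P_{Y_1^\star}$ shows that $\beta_1$ equals the right side of (12) for $P_X$-a.e. $x$. We may therefore replace it by that function, $\beta_1^\star$, which lies in $(0,1]$. Integrating $p_1=u$ against $P_X$ gives $\Sigma_1=1$ a.e. Wherever (13) holds, (6) shows that the average of $\Sigma_2(y_1,\cdot)$ under $P_{Y_2^\star|Y_1^\star=y_1}$ is $\Sigma_1(y_1)$. The last claim of (iii) then follows from (11).

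*Sufficiency in (ii).* Let $P$ be admissible and tight, and let (10) and (11) hold. The last two terms of (14) vanish, so

$$I(X;Y)+\Lambda=L(P)=G(\beta_1)\le R_2+\Lambda,$$

where the inequality is (18). Hence $P$ is optimal. ∎

## IV. Reproduction letters of probability zero

The kernel $P_{Y_2^\star|Y_1^\star=y_1}$ can be chosen freely on a null set of $y_1$. Tuncel and Rose [9] showed that such letters matter for the optimality conditions. We now determine which choices allow (13) to be used there.

Keep $\beta_1^\star$ and the multipliers in (b). For any distribution $q$ on $\mathcal Y_2$, put $g_q\triangleq\int e^{-\lambda_2\mathsf d_2(\cdot,z)}\,dq(z)$.

**Proposition 1.** *Fix any $y_1$. The choice $\beta_2(\cdot|y_1)=g_q$ satisfies (11) at $y_1$ if and only if $q$ maximizes $J_{y_1}(g_q)$.*

*Proof.* Suppose that $h$ satisfies (11) at $y_1$. Averaging (11) against any $q'$ and using (17) gives $J_{y_1}(g_{q'})\le J_{y_1}(h)\le1$. With $h=g_q$, this proves necessity. With $h=\beta_2^\star(\cdot|y_1)$, it shows that every $g_q$ satisfies $\Sigma_1\le1$. If $q$ is a maximizer, then (16) holds for every $\theta\le1$ with $h_n=g_q$ and $S=J_{y_1}(g_q)$. Letting $\epsilon\downarrow0$ gives $\Sigma_2\le\Sigma_1$. ∎

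If the reproduction alphabets are finite, a maximizer exists at each $y_1$, so (13) holds everywhere for a suitable version of the kernel. In general there may be no maximizer.

**Example.** Let $X=(X_1,X_2)$ be two independent fair bits, $\mathcal Y_1=\{0,1,\mathsf e\}$ and $\mathcal Y_2=\{0,1,2,\ldots\}$. Let $\mathsf d_i(x,y)=1\{x_i\ne y\}$ for $y\in\{0,1\}$, and

$$\mathsf d_1(x,\mathsf e)=1+(x_1\oplus x_2),\qquad\mathsf d_2(x,n)=\tfrac1n+(x_1\oplus x_2),\quad n\ge2.$$

Take $\lambda_1=\lambda_2=\log3$, $\nu=0$, $\beta_1=4/9$ and $\beta_2=2/3$. Then:

| | $\Sigma_1(y_1)$ | $\Sigma_2(y_1,0)=\Sigma_2(y_1,1)$ | $\Sigma_2(y_1,n)$, $n\ge2$ |
|---|---|---|---|
| $y_1\in\{0,1\}$ | $1$ | $1$ | $3^{-1/n}$ |
| $y_1=\mathsf e$ | $1/3$ | $1/3$ | $\frac5{12}\,3^{-1/n}$ |

By Lemma 1, $R_2\ge\log\frac94-(d_1+d_2)\log3$. Near $(d_1,d_2,R_1)=(\frac14,\frac14,1)$, two independent binary symmetric channels give $R_2\le2\log2-H_b(d_1)-H_b(d_2)$, where $H_b$ is the binary entropy. The two bounds are tangent at that point. So these channels are optimal there, $-\nabla R_2=(\log3,\log3,0)$, and (12) gives $\beta_1^\star=4/9$.

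Now assign any distribution $q$ to $P_{Y_2^\star|Y_1^\star=\mathsf e}$ and use (13) at $\mathsf e$. Since $\nu=0$, $\Sigma_2$ is unchanged, and

$$\Sigma_1(\mathsf e)=\sum_{y_2}q(y_2)\,\Sigma_2(\mathsf e,y_2)<\frac5{12}=\sup_{y_2}\Sigma_2(\mathsf e,y_2).$$

Thus (11) fails for every version of the kernel, and the qualifier "a.e." attached to (13) cannot be removed.

## V. Conclusion

The parametric representation for successive refinement of abstract sources follows from the identity (14), the definition (15) and one switching argument. Lemma 3 supplies the second dual variable at every reproduction letter, including those where the explicit formula fails. The proof requires no topology on the alphabets and no differentiability of the rate-distortion function. As in [10], it assumes that an optimal test channel exists.

## References

[1] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, pp. 57–71, 1974.

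[2] C. E. Shannon, "Coding theorems for a discrete source with a fidelity criterion," *IRE Conv. Rec.*, vol. 7, 1959.

[3] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[4] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[5] J. Zou, L. Fan, J. Gao, and J. Wang, "A revisit to rate-distortion theory via optimal weak transport," arXiv:2501.09362, 2025.

[6] W. H. R. Equitz and T. M. Cover, "Successive refinement of information," *IEEE Trans. Inf. Theory*, vol. 37, no. 2, 1991.

[7] B. Rimoldi, "Successive refinement of information: Characterization of the achievable rates," *IEEE Trans. Inf. Theory*, vol. 40, no. 1, 1994.

[8] M. Effros, "Distortion-rate bounds for fixed- and variable-rate multiresolution source codes," *IEEE Trans. Inf. Theory*, vol. 45, no. 6, 1999.

[9] E. Tuncel and K. Rose, "Computation and analysis of the N-layer scalable rate-distortion function," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

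[10] V. Kostina and E. Tuncel, "Successive refinement of abstract sources," *IEEE Trans. Inf. Theory*, vol. 65, no. 10, pp. 6385–6398, 2019; arXiv:1707.09567.

[11] V. Kostina and S. Verdú, "Fixed-length lossy compression in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 58, no. 6, 2012.

[12] L. Zhou, V. Y. F. Tan, and M. Motani, "Second-order and moderate deviations asymptotics for successive refinement," *IEEE Trans. Inf. Theory*, vol. 63, no. 5, 2017; arXiv:1601.04500.

[13] B. Maurey, "Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$," *Astérisque*, vol. 11, 1974.

[14] B. Nakiboğlu, "The Rényi capacity and center," *IEEE Trans. Inf. Theory*, vol. 65, no. 2, 2019; arXiv:1608.02424.

[15] I. Csiszár, "I-divergence geometry of probability distributions and minimization problems," *Ann. Probab.*, vol. 3, no. 1, pp. 146–158, 1975.
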